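\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{qn}{Open Question}

\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\ci}{c^\infty}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{A Banach Manifold on which Every Smooth Function is Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask whether the smooth functions on a Hausdorff manifold of infinite dimension must separate its points.
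They need not: we construct a connected abelian Banach--Lie group on which every \(C^1\)-function is constant.
We also construct a non-Hausdorff manifold with closed diagonal.
Together these settle both of the implications between separation conditions that were left open by Kriegl and Michor.

The method also shows that de Rham's theorem fails for an open subset of a Banach space, and that a contractible Banach manifold need not be diffeomorphic to a Banach space.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Much of differential topology begins by taking a function defined in one chart and cutting it off so that it extends to the whole manifold.
Whitney's embedding theorem, de Rham's theorem, and the smoothing of continuous maps all rest on this step.
In infinite dimensions the step may be impossible.
It has been known since the work of Kurzweil \cite{kur} and of Bonic and Frampton \cite{bf} that on spaces as familiar as \(\ell^1\) and \(C[0,1]\) no non-zero \(C^1\)-function has bounded support.

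The usual response is to assume that cut-offs exist, as in the embedding theorem of Eells and Elworthy \cite{ee} and the de Rham theorem of \cite[34.7]{km}.
That does not tell us whether, without the assumption, it is the theorems that fail or only their proofs.

The most basic form of the question is recorded by Kriegl and Michor in \cite[27.4]{km}.
They compare three conditions on a smooth manifold \(M\).
\begin{enumerate}
\item[(a)] \(M\) is \emph{smoothly Hausdorff}: the smooth functions \(M \to \R\) separate its points.
\item[(b)] \(M\) is Hausdorff.
\item[(c)] The diagonal is closed in the manifold \(M \times M\).
\end{enumerate}
Each implies the next, and they remark that they have no counterexample to either converse.
As far as we know none has appeared since.
We shall provide both.

\medskip

The first converse fails as badly as it could, and does so for a complete metrisable manifold modelled on a Banach space.

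\begin{thm}
\label{th:constant}
There is a non-trivial connected abelian Banach--Lie group \(G\) such that every \(C^1\)-function \(G \to \R\) is constant.
\end{thm}

In particular there is no Whitney embedding theorem for general Banach manifolds, however large a target one allows.

\begin{cor}
\label{cor:embed}
Every smooth map from \(G\) to a Hausdorff locally convex space is constant.
Every representation of \(G\) on such a space with smooth orbit maps is trivial.
There is a continuous map \(G \to S^1\) which is not homotopic to a smooth one.
\end{cor}

These come from a statement about functions on a linear space.
Let \(\cc\) be the cardinality of \(\R\) and let \(\kappa = \cc^+\) be the next cardinal.
We write \(e_\alpha\), for \(\alpha < \kappa\), for the unit vectors of \(\ell^\infty(\kappa)\).

\begin{thm}
\label{th:blind}
Let \(f \colon \ell^\infty(\kappa) \to \R\) be continuous and G\^ateaux differentiable.
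Then \(f(e_\alpha) = f(0)\) for almost all \(\alpha\).
\end{thm}

The meaning of ``almost all'' is given in definition~\ref{def:almost}; it implies that there are \(\kappa\) such indices.
No bound on the derivative is assumed, and the points \(e_\alpha\) are at distance \(1\) from each other and from the origin.

\medskip

The classical theorems fare no better on manifolds which are already subsets of a linear space.

\begin{thm}
\label{th:derham}
There is a connected open subset \(M\) of \(\ell^\infty(\kappa)\) for which the de Rham homomorphism \(H^k_{\mathrm{dR}}(M) \to H^k(M;\R)\) is not surjective for \(k = 1\) and not injective for \(k = 2\).
\end{thm}

One might hope to blame all this on large homotopy groups.
That is not possible.

\begin{thm}
\label{th:contract}
There is a contractible Banach--Lie group whose points are not separated by its \(C^1\)-functions.
It is therefore not diffeomorphic to an open subset of any Banach space.
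It carries a closed \(2\)-form which is not exact.
\end{thm}

\medskip

The proof of theorem~\ref{th:blind} resembles an argument in Stacey's study of piecewise-smooth loops \cite{sta}.
He showed that the natural locally convex topology on such loops collapses to the uniform one.
His method is to cut a vector into pieces, each lying where one of the available tests cannot see it, and then to reassemble the pieces.
We shall do the same with the derivatives of a non-linear function as the tests.

Stacey also showed that, once the derivatives of the loops are required to be bounded, a bounded family of loops has only finitely many breaks.
This disposes of the second converse.
Here the model space cannot be a Banach space, since (b) and (c) are then the same condition.

\begin{thm}
\label{th:diagonal}
There is a smooth manifold \(M\), modelled on the space of piecewise-smooth bounded loops in \(\R\) with rational breaks, which is not Hausdorff although its diagonal is closed in the manifold \(M \times M\).
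\end{thm}

\medskip

Our Banach spaces are not separable.
For groups like \(G\) this cannot be avoided, as we show in proposition~\ref{prop:separable}.
We have not been able to decide the general separable case.

\begin{qn}
Do the smooth functions on a separable metrisable Banach manifold separate its points?
\end{qn}

\medskip

Section~\ref{sec:overview} describes the argument informally and compares it with earlier work.
Section~\ref{sec:prelim} lists the results that we quote.
In section~\ref{sec:blind} we prove theorem~\ref{th:blind}, in section~\ref{sec:groups} theorems~\ref{th:constant} and~\ref{th:contract}, and in section~\ref{sec:derham} theorem~\ref{th:derham}.
Section~\ref{sec:diagonal}, which is independent of those three, contains the proof of theorem~\ref{th:diagonal}.

We use the axiom of choice but no further set-theoretic hypothesis.
Manifolds and Lie groups are real.
A G\^ateaux derivative is required to be a continuous linear functional at each point, but it may depend on the point in any fashion.

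\section{An Overview}
\label{sec:overview}

Nothing in this section is needed for the proofs.

Let us recall how \cite[Theorem 1]{sta} works.
A neighbourhood of zero in the space of piecewise-smooth loops is built from many tests, one for each finite set of breaks.
Each test examines derivatives, but it is blind to them near its own breaks.
A uniformly small loop can be cut by a partition of unity into finitely many pieces, each supported in the blind spot of some test.
Each piece passes its own test, and convexity puts the whole loop in the neighbourhood.
Thus a vector which every single test can see may still be a sum of pieces each of which is invisible to one of them.

Now let \(f\) be as in theorem~\ref{th:blind}.
Place one point \(x\) at the origin and another, \(y\), at \(e_\alpha\).
We have two tests, \(df(x)\) and \(df(y)\), and the second may well see the vector \(e_\alpha\).
However, for any set \(A\) containing \(\alpha\) we can cut that vector in two:
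\[
 e_\alpha = 1_A - 1_{A \smallsetminus \{\alpha\}}.
\]
We shall choose \(A\) so that \(df(x)\) is blind to the first piece and \(df(y)\) to the second.
If we move \(x\) a little along \(1_A\) and \(y\) a little along \(1_{A \smallsetminus \{\alpha\}}\) then the two points approach each other and, to first order, neither value of \(f\) changes.
We repeat this until they meet.
Completeness takes over the part that convexity played for loops.

The danger is that \(x\), by moving, comes to know which index \(\alpha\) we have in mind.
Then \(df(x)\) could watch that coordinate.
We prevent this by making \(\cc\) sets \(A\) serve for almost all of the \(\cc^+\) indices.
The point \(x\) then has only \(\cc\) possible positions, and from each of them it can watch only countably many coordinates.

The sets \(A\) have to be infinite.
If \(\psi\) is smooth, vanishes near \(0\), and has \(\psi(1) = 1\), then \(\sum_\alpha \psi(x_\alpha)\) is a smooth function on \(c_0(\kappa)\) which distinguishes every \(e_\alpha\) from \(0\).

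\medskip

To obtain a manifold, divide \(\R \oplus \ell^\infty(\kappa)\) by the subgroup generated by the vectors \((1,e_\alpha)\).
This subgroup is discrete, so the quotient is Hausdorff and the points \((0,0)\) and \((1,0)\) remain distinct.
Yet a smooth function on the quotient has \(f(0,0) = f(1,e_\alpha)\) for every \(\alpha\), and \(f(1,e_\alpha) = f(1,0)\) for some \(\alpha\).
Theorem~\ref{th:constant} is the result of doing this in every direction at once.

\medskip

We end with the earlier work closest to ours.
Travelling in directions that the derivative does not see is the classical way to rule out bump functions \cite{kur,bf}.
It shows that on \(\ell^1\) a smooth function cannot separate the origin from the unit sphere.
It gives no control over where on the sphere the journey ends, and to form a quotient manifold we need it to end in a prescribed discrete set.
Discrete subgroups of Banach spaces whose quotients have no non-trivial continuous \emph{characters} are well known \cite{ban}.
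They exist even in Hilbert space, where the quotients have smooth partitions of unity.
De Rham's theorem is known to fail for diffeological spaces such as the irrational torus \cite{iz}, but these are not manifolds.

Our choice of the sets \(A\) is a relative of Rosenthal's lemma on finitely additive measures \cite{ros} and of Fodor's theorem on partitions into free sets \cite{fod}.
The counting argument in lemma~\ref{lem:partitions} is a standard device at ordinals of countable cofinality; it is modelled on those behind Gregory's diamond theorem \cite{gre} and Shelah's restrictions on saturated ideals \cite{she}.
The ordering in section~\ref{sec:reassembly} is of the Bishop--Phelps type used for Ekeland's principle \cite{eke}.

\section{Background Requirements}
\label{sec:prelim}

We use the manifolds of \cite[27]{km}, with no separation condition built in.
A subset of a locally convex space is \emph{\(\ci\)-open} if its preimage under every smooth curve is open.
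Charts map onto \(\ci\)-open subsets of convenient vector spaces, and a subset of a manifold is open if it is \(\ci\)-open in each chart.
The manifold \(M \times M\) is given the product charts.
Its topology can be finer than the product topology, which is why (b) and (c) are different conditions.

On a Fr\'echet space the \(\ci\)-topology is the original one \cite[4.11]{km}, and for Banach spaces smoothness has its usual meaning.
Thus until section~\ref{sec:diagonal} we are dealing with ordinary Banach manifolds.
For Lie groups in infinite dimensions see \cite{gn}.

We shall use the Poincar\'e lemma in the following form: a closed smooth \(1\)-form \(\beta\) on a Banach space is \(df\) for the smooth function \(f(x) = \int_0^1 \beta_{tx}(x)\,dt\).
We also need three classical results.

\begin{theorem}
\label{th:quoted}
\begin{enumerate}
\item \textup{(Kuiper \cite{kui})}
The group of invertible operators on a separable, infinite dimensional, complex Hilbert space is contractible in the norm topology.
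\item \textup{(Palais \cite{pal})}
A metrisable Banach manifold has the homotopy type of a CW-complex.
In particular, it is contractible if it is weakly contractible.
\item \textup{(\cite[III, \S1]{bou})}
Let \(Z\) be a normal subgroup of a Banach--Lie group \(P\) which is a closed submanifold with complemented tangent space.
Then \(P/Z\) is a Banach--Lie group and \(P \to P/Z\) is a smooth locally trivial principal bundle.
\end{enumerate}
\end{theorem}

Finally, let \(L\) be the space of continuous maps \(S^1 = \R/\Z \to \R\) which are smooth outside a finite set of rational points and each of whose derivatives is bounded.
For a finite \(F \subseteq \Q/\Z\), the loops with breaks in \(F\) form a Fr\'echet space \(L_F\) under uniform convergence of each derivative.
We give \(L\) the locally convex inductive limit topology.

\begin{theorem}[{Stacey \cite[\S5]{sta}}]
\label{th:stacey}
The space \(L\) is convenient.
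For each rational \(t\) and \(n \ge 1\) the jump \(\gamma \mapsto \gamma^{(n)}_+(t) - \gamma^{(n)}_-(t)\) is a continuous linear functional on \(L\), as is evaluation at any point.
Every bounded subset of \(L\) is contained in some \(L_F\).
\end{theorem}

\section{Functions of Bounded Families}
\label{sec:blind}

In this section we prove theorem~\ref{th:blind}.
We write \(X = \ell^\infty(\kappa)\) from now on.

\subsection{Definitions}

We regard \(\kappa\) as the set of ordinals of cardinality at most \(\cc\).
A subset of \(\kappa\) is bounded if and only if it has at most \(\cc\) elements.
Let \(T \subseteq \kappa\) be the set of suprema of strictly increasing sequences \(\alpha_1 < \alpha_2 < \dotsb\) in \(\kappa\).

\begin{defn}
\label{def:almost}
For a map \(h \colon \kappa \to \kappa\) let
\[
 T_h = \{\alpha \in T : h(\beta) < \alpha \text{ for all } \beta < \alpha\}.
\]
A property holds for \emph{almost all} \(\alpha\) if there is some \(h\) such that it holds for every \(\alpha \in T_h\).
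\end{defn}

This is the closed unbounded filter restricted to ordinals of countable cofinality.
We need only the following facts about it.

\begin{lemma}
\label{lem:filter}
\begin{enumerate}
\item Each \(T_h\) is unbounded in \(\kappa\).
\item If each of at most \(\cc\) properties holds for almost all \(\alpha\), then so does their conjunction.
\item Almost all \(\alpha\) lie outside any given bounded set.
\end{enumerate}
\end{lemma}

\begin{proof}
Start from any \(\alpha_1\) and choose \(\alpha_{n+1} < \kappa\) greater than \(\alpha_n\) and than \(h(\beta)\) for every \(\beta < \alpha_n\).
This is possible as at most \(\cc\) ordinals have to be exceeded.
The supremum of the sequence lies in \(T_h\), which proves the first statement.
For the second, take the pointwise supremum of the maps involved.
For the third, take a constant map.
\end{proof}

By a \emph{measure} we shall mean a finitely additive map from the set of all subsets of \(\kappa\) to \([0,\infty)\).
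A functional \(\mu \in X'\) defines a measure by
\[
 \abs{\mu}(A) = \sup\{\mu(x) : \norm{x} \le 1,\ x = 0 \text{ outside } A\},
\]
and \(\abs{\mu(1_A)} \le \abs{\mu}(A)\).

Suppose that the members of a family of sets have pairwise intersections of measure zero.
Then the measures of finitely many of them add up to at most the measure of \(\kappa\).
Hence only countably many of them have positive measure.
We shall use this repeatedly.

\subsection{Blind Spots}

We begin with a large supply of partitions having little in common.

\begin{lemma}
\label{lem:partitions}
There are maps \(h_i \colon \kappa \to \kappa\), for \(i < \kappa^+\), and decompositions of each \(T_{h_i}\) into disjoint, possibly empty, sets \(A_{i,r}\), for \(r \in \R\), such that \(A_{i,r} \cap A_{j,r}\) is bounded whenever \(i \ne j\).
\end{lemma}

\begin{proof}
We define the maps recursively, starting with \(h_0 = 0\).
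For \(0 < i < \kappa^+\) list the earlier maps, with repetition if need be, as \((g_\beta)_{\beta < \kappa}\).
Put
\[
 h_i(\alpha) = \sup\{g_\beta(\alpha) : \beta \le \alpha\} + 1.
\]
Then \(h_i(\alpha) > g_\beta(\alpha)\) for \(\alpha \ge \beta\).
So any two of the maps differ at all sufficiently large points of \(\kappa\).

For each \(\alpha \in T\) fix a strictly increasing sequence \((\alpha_n)\) with supremum \(\alpha\).
There are at most \(\cc^{\aleph_0} = \cc\) sequences of ordinals less than \(\alpha\), so we may also fix an injection \(c_\alpha\) from the set of these sequences into \(\R\).
If \(\alpha \in T_{h_i}\) then \((h_i(\alpha_n))_n\) is such a sequence.
Let
\[
 A_{i,r} = \bigl\{\alpha \in T_{h_i} : c_\alpha\bigl((h_i(\alpha_n))_n\bigr) = r\bigr\}.
\]

Let \(i \ne j\) and let \(\beta\) be such that \(h_i\) and \(h_j\) differ at every point above \(\beta\).
If \(\alpha \in T_{h_i} \cap T_{h_j}\) and \(\alpha > \beta\) then \(\alpha_n > \beta\) for some \(n\).
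The two sequences are thus different, and so are their images under \(c_\alpha\).
Hence \(A_{i,r} \cap A_{j,r}\) is bounded by \(\beta\).
\end{proof}

The next result supplies the sets along which we shall cut.

\begin{proposition}
\label{prop:hide}
Let \((\nu_\alpha)_{\alpha < \kappa}\) be a family of measures.
There is a map \(h\) and a partition \(\mathcal{P}\) of \(T_h\) into at most \(\cc\) sets such that
\[
 \nu_\alpha(A \smallsetminus \{\alpha\}) = 0 \quad \text{whenever } \alpha \in A \in \mathcal{P}.
\]
\end{proposition}

\begin{proof}
We treat separately the parts of \(A\) above and below \(\alpha\).

For each \(\alpha\) the function \(\beta \mapsto \nu_\alpha([0,\beta))\) is bounded and non-decreasing on \(\kappa\).
As countable subsets of \(\kappa\) are bounded, it attains its supremum at some \(d(\alpha) < \kappa\).
Thus the measure
\[
 \nu'_\alpha(A) = \nu_\alpha\bigl(A \cap [d(\alpha),\kappa)\bigr)
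\]
vanishes on bounded sets.
By lemma~\ref{lem:partitions}, for fixed \(\alpha\) and \(r\) there are only countably many \(i\) with \(\nu'_\alpha(A_{i,r}) > 0\).
There are \(\kappa\) pairs \((\alpha,r)\) and \(\kappa^+\) indices \(i\).
We may therefore fix \(i\) such that
\begin{equation}
\label{eq:above}
 \nu'_\alpha(A_{i,r}) = 0 \quad \text{for all } \alpha < \kappa \text{ and } r \in \R.
\end{equation}

Next we define \(b \colon \kappa \to \R\) recursively.
Suppose that it is defined below \(\alpha\).
The sets \(\{\beta < \alpha : b(\beta) = r\}\) are disjoint, so all but countably many of them are \(\nu_\alpha\)-null.
Hence we can choose \(b(\alpha)\) so that
\begin{equation}
\label{eq:below}
 \nu_\alpha\bigl(\{\beta < \alpha : b(\beta) = b(\alpha)\}\bigr) = 0.
\end{equation}

Let \(h = \max(h_i,d)\), so that \(T_h \subseteq T_{h_i}\).
Let \(\mathcal{P}\) consist of the non-empty sets of the form \(T_h \cap A_{i,r} \cap b^{-1}(r')\) with \(r, r' \in \R\).
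Suppose that \(\alpha \in A \in \mathcal{P}\).
The part of \(A\) below \(\alpha\) is \(\nu_\alpha\)-null by \eqref{eq:below}.
If \(\beta \in A\) and \(\beta > \alpha\) then \(\beta > h(\alpha) \ge d(\alpha)\), because \(\beta \in T_h\).
So the part of \(A\) above \(\alpha\) has \(\nu_\alpha\)-measure at most \(\nu'_\alpha(A)\), which is zero by \eqref{eq:above}.
\end{proof}

\subsection{Reassembly}
\label{sec:reassembly}

Fix a continuous, G\^ateaux differentiable function \(f \colon X \to \R\).
We first find a small subspace within which one of our two points can make its whole journey.

\begin{lemma}
\label{lem:subspace}
There is a closed subspace \(D \subseteq X\) such that almost all \(\alpha\) have the following property.
For every \(x \in D\) and \(s \in [0,1]\) there is some \(a \in D\) with \(\norm{a} \le 1\) and
\begin{equation}
\label{eq:pieces}
 df(x)(a) = 0, \qquad df(x + s e_\alpha)(a - e_\alpha) = 0.
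\end{equation}
\end{lemma}

\begin{proof}
For \(x \in X\) and \(s \in [0,1]\), apply proposition~\ref{prop:hide} to the measures
\[
 \nu_\alpha = \abs{df(x)} + \abs{df(x + s e_\alpha)}
\]
and call the resulting partition \(\mathcal{P}(x,s)\).
If \(\alpha \in A \in \mathcal{P}(x,s)\) then both functionals vanish on \(1_A - e_\alpha\).
Moreover \(df(x)(e_\alpha) = 0\) for all but countably many \(\alpha\).
Thus for fixed \((x,s)\), almost all \(\alpha\) satisfy \eqref{eq:pieces} with \(a = 1_A\) for some \(A \in \mathcal{P}(x,s)\).

Define closed subspaces \(D_\xi\) for the countable ordinals \(\xi\) as follows.
Let \(D_0 = \{0\}\).
For \(\xi > 0\) let \(D_\xi\) be the closed span of the vectors \(x\) and \(1_A\), where \(x \in \bigcup_{\eta < \xi} D_\eta\), \(s \in [0,1]\), and \(A \in \mathcal{P}(x,s)\).
The closed span of at most \(\cc\) vectors has at most \(\cc\) elements.
Hence each \(D_\xi\) has at most \(\cc\) elements, and so does their union \(D\).
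Every sequence in \(D\) lies in a single \(D_\xi\), whence \(D\) is a closed subspace.
By construction it contains \(1_A\) whenever \(x \in D\) and \(A \in \mathcal{P}(x,s)\).

There are only \(\cc\) pairs \((x,s) \in D \times [0,1]\), so the result follows from lemma~\ref{lem:filter}.
\end{proof}

\begin{proof}[Proof of theorem~\ref{th:blind}]
Let \(\alpha\) have the property in lemma~\ref{lem:subspace}.
Define a continuous function on \(D \times [0,1]\) by
\[
 \phi(x,s) = f(x + s e_\alpha) - f(x).
\]
We wish to show that \(\phi(0,1) = 0\).
Let \(\epsilon > 0\) and write \((x,s) \preceq (x',s')\) if
\[
 \norm{x' - x} \le s - s' \quad \text{and} \quad \abs{\phi(x',s') - \phi(x,s)} \le \epsilon (s - s').
\]
This is a partial order, and it is a closed relation.

Every non-empty chain has an upper bound.
Indeed, let \(s\) be the infimum of its second coordinates.
If this is attained then the element attaining it is an upper bound.
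If not, choose elements \((x_n,s_n)\) of the chain with \(s_n\) decreasing to \(s\).
The sequence \((x_n)\) is Cauchy and so has a limit \(x \in D\).
Each \((x_n,s_n)\) precedes \((x,s)\), and each element of the chain precedes some \((x_n,s_n)\).

By Zorn's lemma there is a maximal element \((x,s) \succeq (0,1)\).
Suppose that \(s > 0\) and let \(a\) be as in \eqref{eq:pieces}.
For \(0 \le t \le s\),
\[
 \phi(x + t a, s - t) = f\bigl(x + s e_\alpha + t(a - e_\alpha)\bigr) - f(x + t a).
\]
The derivative of this at \(t = 0\) vanishes.
Hence \((x,s) \preceq (x + t a, s - t)\) for small \(t > 0\), contradicting maximality.

Thus \(s = 0\).
As \(\phi(x,0) = 0\) we have \(\abs{\phi(0,1)} \le \epsilon\), and \(\epsilon\) was arbitrary.
\end{proof}

The Poincar\'e lemma turns this into a statement about forms.

\begin{corollary}
\label{cor:periods}
Let \(\beta\) be a closed smooth \(1\)-form on a Banach manifold \(M\) and let \(g \colon X \to M\) be smooth.
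Then for almost all \(\alpha\) the integral of \(\beta\) along the path \(t \mapsto g(t e_\alpha)\), \(0 \le t \le 1\), is zero.
\end{corollary}

\begin{proof}
Write \(g^*\beta = df\).
The integral is \(f(e_\alpha) - f(0)\).
\end{proof}

\section{The Lie Groups}
\label{sec:groups}

\subsection{The Abelian Group}

We want a separate copy of \(X\) for each of a dense set of directions.
Adding copies creates new directions, so we proceed in stages.
For a set \(J\) let \(c_0(J,X)\) be the \(c_0\)-sum of copies of \(X\) indexed by \(J\), and let \(\iota_j\) be the inclusion of the \(j\)th copy.

Let \(J_0\) consist of a single element \(j_0\).
Given disjoint sets \(J_0, \dotsc, J_n\), put \(E_n = c_0(J_0 \cup \dotsb \cup J_n, X)\).
Let \(J_{n+1}\) be a new set together with a bijection \(j \mapsto v_j\) onto the closed unit ball of \(E_n\).
Put \(v_{j_0} = 0\), \(J = \bigcup J_n\), and \(E = c_0(J,X)\).
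The union of the subspaces \(E_n\) is dense in \(E\).

\begin{defn}
Let \(\Lambda\) be the additive subgroup of \(E\) generated by the vectors
\[
 \lambda_{j,\alpha} = v_j + \iota_j(e_\alpha), \qquad j \in J,\ \alpha < \kappa.
\]
Let \(G = E/\Lambda\).
\end{defn}

\begin{lemma}
\label{lem:discrete}
The \(\lambda_{j,\alpha}\) generate \(\Lambda\) freely, and every non-zero element of \(\Lambda\) has norm at least \(1\).
\end{lemma}

\begin{proof}
Consider a finite sum \(\sum m_{j,\alpha} \lambda_{j,\alpha}\) with integer coefficients, not all zero.
Let \(n\) be the largest number for which some \(j \in J_n\) has a non-zero coefficient, and fix such a \(j\).
Every \(v_{j'}\) which occurs in the sum is zero or lies in \(E_{n-1}\), so its \(j\)th component vanishes.
The \(j\)th component of the sum is therefore \(\sum_\alpha m_{j,\alpha} e_\alpha\), which has norm at least \(1\).
\end{proof}

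It follows that \(G\) is a connected abelian Banach--Lie group modelled on \(E\).
It is complete in the quotient metric, its universal cover is \(E\), and its fundamental group is \(\Lambda\).

\begin{proof}[Proof of theorem~\ref{th:constant}]
Let \(f\) be a \(\Lambda\)-periodic \(C^1\)-function on \(E\).
Fix \(x \in E\) and \(j \in J\).
Theorem~\ref{th:blind}, applied to \(y \mapsto f(x + v_j + \iota_j(y))\), provides some \(\alpha\) with
\[
 f(x + v_j) = f(x + v_j + \iota_j(e_\alpha)) = f(x + \lambda_{j,\alpha}) = f(x).
\]
So \(f\) is invariant under the group generated by the \(v_j\).
That group is \(\bigcup E_n\), which is dense, whence \(f\) is constant.
\end{proof}

\begin{proof}[Proof of corollary~\ref{cor:embed}]
The first statement follows by composing with continuous linear functionals, and the second is a special case.
As \(\Lambda\) is free there is a non-zero homomorphism \(\Lambda \to \Z\).
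Since \(G\) has the homotopy type of a CW-complex, this is induced by a continuous map \(G \to S^1\).
That map is not null-homotopic, whereas every smooth map \(G \to S^1 \subseteq \R^2\) is constant.
\end{proof}

\subsection{Removing the Homotopy}

The circle sits centrally in the contractible group of invertible operators on a Hilbert space.
We use one such group for each generator of \(\Lambda\).

Let \(I = J \times \kappa\), so that the generators are \(\lambda_m\) for \(m \in I\); they have norm at most \(2\).
Let \(B\) be the algebra of bounded operators on a separable, infinite dimensional, complex Hilbert space, and fix a unit vector \(\xi\) in that space.
Let \(\mathfrak{k} = \ell^1(I,B)\) with componentwise multiplication.
Let \(K\) be the group of families \(u = (u_m)\) of invertible operators with \(u - 1 \in \mathfrak{k}\).
These are the elements of \(1 + \mathfrak{k}\) which are invertible in the unitisation of \(\mathfrak{k}\).
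So \(K\) is open in \(1 + \mathfrak{k}\) and is a Banach--Lie group with Lie algebra \(\mathfrak{k}\).

\begin{lemma}
\label{lem:kcontract}
The group \(K\) is weakly contractible.
\end{lemma}

\begin{proof}
A compact set \(C \subseteq K\) is at positive distance from the complement of \(K\) in \(1 + \mathfrak{k}\).
For a large enough finite \(F \subseteq I\), replacing \(u_m\) by \(1\) for all \(m \notin F\) moves every \(u \in C\) by less than this distance.
The straight line homotopy thus deforms \(C\), within \(K\), into a finite product of groups of invertible operators.
That product is contractible by Kuiper's theorem.
\end{proof}

Let \(Z_0 \subseteq K\) be the closed central subgroup of families of scalars of modulus one.
Near the identity, the logarithm identifies it with the subspace of \(\mathfrak{k}\) consisting of families of imaginary scalars.
This subspace is the range of the bounded real-linear projection \(a \mapsto (\ii \im \langle a_m \xi, \xi \rangle)_m\).
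Hence \(Z_0\) is a submanifold with complemented tangent space.

The map \(\theta \mapsto (e^{2\pi \ii \theta_m})_m\) identifies \(Z_0\) with \(\ell^1(I)/\Z^{(I)}\), where \(\Z^{(I)}\) is the group of finitely supported integer families.
So \(\theta \mapsto \sum \theta_m \lambda_m\) induces a smooth homomorphism \(\rho \colon Z_0 \to G\).
Its graph \(Z\) is a closed central subgroup of \(K \times G\), and is again a submanifold with complemented tangent space.
By theorem~\ref{th:quoted} we have a Banach--Lie group and a principal bundle
\[
 q \colon K \times G \to \widehat{G} = (K \times G)/Z.
\]

\begin{proof}[Proof of theorem~\ref{th:contract}]
Both \(Z_0\) and \(G\) have contractible universal covers, and by lemma~\ref{lem:discrete} the map \(\rho\) is an isomorphism on fundamental groups.
Together with lemma~\ref{lem:kcontract} this shows that the inclusion \(Z \to K \times G\) is a weak homotopy equivalence.
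By the homotopy sequence of the bundle, \(\widehat{G}\) is weakly contractible.
Being a first countable Hausdorff group it is metrisable, whence it is contractible.

The subgroup \(\{1\} \times G\) meets \(Z\) trivially.
So \(q\) restricts to a smooth injection \(G \to \widehat{G}\).
By theorem~\ref{th:constant}, every \(C^1\)-function on \(\widehat{G}\) is constant on its image.

It remains to find the \(2\)-form.
For \(a \in \mathfrak{k}\) put
\[
 \tau(a) = \frac{1}{2\pi} \sum_{m \in I} \im \langle a_m \xi, \xi \rangle.
\]
Let \(\eta\) be the left invariant \(1\)-form on \(K \times G\) whose value at the identity is \((a,x) \mapsto \tau(a)\).
Then \(d\eta\) is left invariant, and at the identity it sends \((a,x)\), \((a',x')\) to \(-\tau([a,a'])\).
This vanishes if either argument is tangent to \(Z\).
Hence \(d\eta = q^*\omega\) for a left invariant \(2\)-form \(\omega\) on \(\widehat{G}\), and \(\omega\) is closed because \(q\) is a submersion.

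Suppose that \(\omega = d\beta\).
Then \(\eta - q^*\beta\) is closed.
For \(m \in I\) consider the loop in \(Z\) along which \(\theta_m\) runs from \(0\) to \(1\) and the other coordinates of \(\theta\) are zero.
As \(q\) is constant on this loop, the integral of \(\eta - q^*\beta\) over it is \(1\).
Since \(K\) is simply connected, the loop is homotopic to \(t \mapsto (1, t\lambda_m + \Lambda)\).

Restricting to \(\{1\} \times G\), we obtain a closed \(1\)-form on \(G\) with integral \(1\) along \(t \mapsto t \lambda_m + \Lambda\) for every \(m\).
But \(\lambda_{j_0,\alpha} = \iota_{j_0}(e_\alpha)\), so this contradicts corollary~\ref{cor:periods} for the map \(y \mapsto \iota_{j_0}(y) + \Lambda\).
\end{proof}

\subsection{Separability}

Every connected abelian Banach--Lie group is the quotient of a Banach space by a discrete subgroup.
The following therefore shows that the group in theorem~\ref{th:constant} could not have been separable.
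No bump functions on the Banach space are needed.

\begin{proposition}
\label{prop:separable}
Let \(\Gamma\) be a discrete subgroup of a separable Banach space \(Y\).
Then \(Y/\Gamma\) is smoothly Hausdorff.
\end{proposition}

\begin{proof}
The group \(\Gamma\) is countable, and after rescaling we may assume that its non-zero elements have norm at least \(1\).
By homogeneity it is enough to separate \(0\) from a given \(x_0 \notin \Gamma\) by a periodic smooth function.
Let \((x_m)_{m \ge 1}\) be dense in \(Y\).

Call \(\mu \in Y'\) \emph{\(k\)-good} for \(y \in Y\) if \(\norm{\mu} \le 4\), \(\mu(y) = 1\), and \(\abs{\mu(x_l)} \le 1/k\) for \(1 \le l \le k\).
By the Hahn--Banach theorem such a functional exists if \(y\) is at distance at least \(\frac14\) from the span of \(x_1, \dotsc, x_k\), and also if \(\norm{y}\) is large enough.
The remaining points \(y\) are within \(\frac14\) of a compact set, so they are covered by finitely many sets of diameter less than \(1\).
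Each coset of \(\Gamma\) thus contains only finitely many of them.

For each \(m \ge 0\) we can therefore choose a cofinite subset \(Y_m\) of \(x_m + \Gamma\) and, for \(y \in Y_m\), a functional \(\mu_{m,y}\) which is \(k(m,y)\)-good for \(y\).
We can do this with \(k(m,y) > m\) and with \(k(m,\cdot)\) taking each value only finitely often.
Now enlarge \(Y_0\) to all of \(x_0 + \Gamma\), choosing for each of the finitely many new points, none of which is zero, any functional with \(\mu_{0,y}(y) = 1\).

For each \(k\), all but finitely many of the \(\mu_{m,y}\) are \(k\)-good.
Hence on the ball of radius \(\frac1{32}\) about any \(x_l\), \(l \ge 1\), all but finitely many of them are bounded by \(\frac14\).
Let \(\psi \colon \R \to [0,1]\) be smooth, equal to \(1\) on \([-\frac14,\frac14]\) and to \(0\) on \([\frac12,\infty)\).
The product \(g = \prod \psi \circ \mu_{m,y}\) is locally finite, whence smooth.
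It satisfies \(g(0) = 1\), vanishes on \(x_0 + \Gamma\), and vanishes within \(\frac18\) of every point of \(Y_m\) for \(m \ge 1\).

The sum \(f(x) = \sum_{\gamma \in \Gamma} g(x + \gamma)\) thus has only finitely many non-zero terms on the ball of radius \(\frac18\) about each \(x_m\), \(m \ge 1\).
So \(f\) is smooth and periodic, with \(f(0) \ge 1\) and \(f(x_0) = 0\).
\end{proof}

\section{De Rham Cohomology}
\label{sec:derham}

We work in the space \(X_\C\) of bounded complex families indexed by \(\kappa\), regarded as a real Banach space.
Consider the open subsets
\begin{align*}
 W_0 &= \{z : \text{for some } \epsilon > 0,\ \abs{z_\alpha} \ge 1 + \epsilon \text{ for all } \alpha\}, \\
 W &= \{z : \text{for some } \epsilon > 0,\ \abs{z_\alpha} \ge 1 + \epsilon \text{ for all but finitely many } \alpha\}.
\end{align*}
The set \(W_0\) is connected, being the image of a convex set under the componentwise exponential.
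The map \(g \colon X \to W_0\), \(g(x) = (2 e^{2 \pi \ii x_\alpha})_\alpha\), is smooth.
Let \(\gamma_\alpha\) be the loop \(t \mapsto g(t e_\alpha)\).

\begin{proposition}
\label{prop:onto}
Some class in \(H^1(W_0;\R)\) is not represented by a closed \(1\)-form.
\end{proposition}

\begin{proof}
The winding number of the \(\alpha\)th coordinate is \(1\) on \(\gamma_\alpha\) and \(0\) on the other loops.
So the classes of these loops are linearly independent in \(H_1(W_0;\R)\), and some cohomology class takes the value \(1\) on all of them.
By corollary~\ref{cor:periods}, no closed \(1\)-form does so.
\end{proof}

\begin{lemma}
\label{lem:push}
Each compact subset of \(W\) can be moved into \(W_0\) by a straight line of translations without leaving \(W\).
In particular, \(W\) is connected.
\end{lemma}

\begin{proof}
Let \(C \subseteq W\) be compact.
Each point of \(W\) has a neighbourhood on which a single \(\epsilon\) and a single finite exceptional set will serve.
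Hence there are \(\epsilon > 0\) and a finite \(F\) with \(\abs{z_\alpha} \ge 1 + \epsilon\) for all \(z \in C\) and \(\alpha \notin F\).
Translate by \(t 1_F\), where \(t\) runs from \(0\) to \(2 + \sup_{z \in C} \norm{z}\).
\end{proof}

\begin{proposition}
\label{prop:into}
There is a closed \(2\)-form on \(W\) which is not exact but whose integral over every smooth \(2\)-cycle is zero.
\end{proposition}

\begin{proof}
Let \(\sigma\) be a smooth \(2\)-form on \(\C\), supported in the unit disc, with integral \(1\).
Let \(\omega\) be the sum over all \(\alpha\) of the pull-backs of \(\sigma\) by the coordinate maps \(z \mapsto z_\alpha\).
On \(W\) this sum is locally finite, so \(\omega\) is a closed smooth form.
It vanishes on \(W_0\).
By lemma~\ref{lem:push} and Stokes' theorem, its integral over every smooth cycle is zero.

The loop \(\gamma_\alpha\) bounds the disc in \(W\) on which \(\abs{z_\alpha} \le 2\) and all other coordinates equal \(2\).
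The integral of \(\omega\) over this disc is \(1\).
If \(\omega = d\beta\) then \(\beta\) is closed on \(W_0\) and has integral \(1\) over every \(\gamma_\alpha\).
This contradicts corollary~\ref{cor:periods}.
\end{proof}

\begin{proof}[Proof of theorem~\ref{th:derham}]
Let \(M = W_0 \times W\).
This is a connected open subset of \(X_\C \times X_\C\), which is isomorphic to \(X\) because \(\kappa\) is infinite.
Each factor is a smooth retract of \(M\), and the de Rham homomorphism is natural.
So the failures in propositions~\ref{prop:onto} and~\ref{prop:into} both persist on \(M\).
\end{proof}

\section{Piecewise-Smooth Loops and the Diagonal}
\label{sec:diagonal}

We now prove theorem~\ref{th:diagonal} by gluing together two copies of the space \(L\) of theorem~\ref{th:stacey}.
We shall identify loops having a large jump in a high derivative with loops having a small jump at a new position.
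Loops of either kind come close to the origin, but a bounded set meets only finitely many of the identifications.

\subsection{The Gluing}

Choose distinct rational points \(t_0, t_1, \dotsc\) and two irrational points of the circle.
Let \(u\) and \(v\) be the evaluations at the irrational points.
For \(n \ge 1\) let \(p_n\) be the jump of the \(n\)th derivative at \(t_0\), and let \(q_n\) be the jump of the first derivative at \(t_n\).

Choose smooth loops \(U\) and \(V\) with \(u(U) = v(V) = 1\) and \(u(V) = v(U) = 0\).
Choose \(Q_n \in L_{\{t_n\}}\) with \(q_n(Q_n) = 1\) and \(u(Q_n) = v(Q_n) = 0\).
For \(k \ge 1\) choose \(P_{n,k} \in L_{\{t_0\}}\) with \(p_n(P_{n,k}) = 1\), with \(u(P_{n,k}) = v(P_{n,k}) = 0\), and with all derivatives of order less than \(n\) bounded by \(1/(n(k+1))\).
For this last loop one may take
\[
 P_{n,k}(t_0 + t) = \frac{\max(t,0)^n}{n!}\, \chi(t/\delta), \qquad \abs{t} \le \tfrac12,
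\]
where \(\chi\) is smooth, compactly supported, and equal to \(1\) near \(0\), and \(\delta\) is small.
Its derivative of order \(l < n\) is \(O(\delta^{n-l})\).

For each pair \((n,k)\) the functionals \(u, v, p_n, q_n\) are dual to the vectors \(U, V, P_{n,k}, Q_n\).
They thus split \(L\) as the product of \(\R^4\) with their common kernel.
We write points in these coordinates as \((u,v,p,q,w)\).

Choose pairwise disjoint open intervals \(I_{n,k} \subseteq (0, 1/(n+k))\), points \(c_{n,k} \in I_{n,k}\), and diffeomorphisms \(\theta_{n,k} \colon \R \to I_{n,k}\) taking \(0\) to \(c_{n,k}\).
Define open subsets of \(L\) by
\[
 O_{n,k} = \{u \in I_{n,k},\ p_n > k\}, \qquad O'_{n,k} = \{v \in I_{n,k},\ q_n > 0\},
\]
and a diffeomorphism \(\varphi_{n,k} \colon O_{n,k} \to O'_{n,k}\) by
\[
 \varphi_{n,k}(u,v,p,q,w) = \bigl(\theta_{n,k}^{-1}(u),\ \theta_{n,k}(v),\ \log(p - k),\ e^q/k,\ w\bigr).
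\]
The sets \(O_{n,k}\) are pairwise disjoint, as are the \(O'_{n,k}\).
So these maps combine to a diffeomorphism \(\varphi\) between open subsets of \(L\).

\begin{defn}
Let \(M\) be the smooth manifold obtained from two copies of \(L\) by identifying \(x\) in the first with \(\varphi(x)\) in the second, whenever \(\varphi(x)\) is defined.
\end{defn}

\subsection{Separation}

Theorem~\ref{th:diagonal} is the conjunction of the next two results.

\begin{proposition}
The diagonal is closed in the manifold \(M \times M\).
\end{proposition}

\begin{proof}
In the four product charts the diagonal appears as the diagonal of \(L \times L\), as the graph of \(\varphi\), or as its transpose.
So we need only show that the graph of \(\varphi\) is \(\ci\)-closed in \(L \times L\).

The graph of \(\varphi_{n,k}\) is the set of pairs satisfying
\[
 u = \theta_{n,k}(u'), \quad v' = \theta_{n,k}(v), \quad p = k + e^{p'}, \quad q' = e^q/k, \quad w' = w.
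\]
Both sides of each equation are continuous on the whole of \(L \times L\).
Hence this graph is closed.

A smooth curve in \(L \times L\) maps a compact interval into a product \(C \times C'\) of bounded sets.
By theorem~\ref{th:stacey} the loops in \(C'\) have only finitely many breaks between them.
So \(C'\) meets \(O'_{n,k}\) for only finitely many \(n\).
For each such \(n\) the functional \(p_n\) is bounded on \(C\), whence \(C\) meets \(O_{n,k}\) for only finitely many \(k\).
Thus on the interval the curve meets only finitely many of the graphs.
The preimage of the graph of \(\varphi\) is therefore a locally finite union of closed subsets of \(\R\), and so is closed.
\end{proof}

\begin{proposition}
The manifold \(M\) is not Hausdorff.
\end{proposition}

\begin{proof}
The origin is not in the domain of \(\varphi\), so the origins of the two charts are distinct points of \(M\).
Let \(N\) and \(N'\) be \(\ci\)-open neighbourhoods of \(0\) in \(L\).
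We shall show that \(\varphi\) takes a point of \(N\) to a point of \(N'\).
By its definition, it takes
\[
 a_{n,k} = c_{n,k} U + (k+1) P_{n,k} \quad \text{to} \quad b_{n,k} = c_{n,k} V + \tfrac1k Q_n.
\]

The trace of \(N\) on the Fr\'echet space \(L_{\{t_0\}}\) is \(\ci\)-open, and thus open.
So there are \(l\) and \(\epsilon > 0\) such that it contains every loop in \(L_{\{t_0\}}\) whose derivatives of order at most \(l\) are bounded by \(\epsilon\).
For \(n > l\) those derivatives of \(a_{n,k}\) are bounded by \((\norm{U}_{C^l} + 1)/n\), whatever \(k\) may be.
We can therefore fix \(n\) such that \(a_{n,k} \in N\) for all \(k\).

With this \(n\) fixed, the sequence \((b_{n,k})_k\) tends to zero in the plane spanned by \(V\) and \(Q_n\).
Hence \(b_{n,k} \in N'\) for large \(k\).
Thus every neighbourhood of one origin meets every neighbourhood of the other.
\end{proof}

\end{document}
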